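# Uniqueness, global convergence and sharp tails for the kinetic Elo model with varying strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Düring, Evans and Wolfram proved that the kinetic Elo model with learning and diffusing strengths has a steady state with an exponential moment. They left uniqueness and nonlinear stability open. We settle both questions for monotone score functions and all parameter values. The steady state is unique up to translation, and its translates attract every probability measure, at a rate that we bound from both sides by the tail of the initial datum. Convergence is exponential in the weighted norms of Düring, Evans and Wolfram, and we find the critical weight. For the standard score function the stationary ratings have doubly exponential tails, whose logarithmic asymptotics we determine. Without monotonicity, steady states exist but need not be unique.

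## 1. Introduction

Write $u=(x,y)$, where $x$ is a player's strength and $y$ is the rating. For $\gamma,\sigma>0$ we study

$$
\partial_t f+\operatorname{div}\big((F*f)f\big)=\frac{\sigma^2}{2}\partial_x^2f,
\qquad F(x,y)=\big(-\gamma b(x),\ b(x)-b(y)\big). \tag{1}
$$

This is the equation of [6], where the variables are called $(\rho,R)$. A *solution* is a weakly continuous curve $(f_t)$ of probability measures on $\mathbb R^2$ satisfying (1) in distributions. A *steady state* is a constant solution. We use two hypotheses.

**(H)** $b\in C^2(\mathbb R)$ is odd, $b'$ and $b''$ are bounded, and $b(z)\to1$ as $z\to+\infty$.

**(M)** $b$ is nondecreasing.

Both hold for the standard choice $b(z)=\tanh(cz)$, $c>0$.

### Previous results

Jabin and Junca [15] introduced the kinetic Elo model with fixed strengths and proved that ratings converge to strengths. Learning and diffusion were added in [7].

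The best result I know for (1) is that of Düring, Evans and Wolfram [6, Theorem 3.1]. If $b$ is smooth and odd and tends to $1$ exponentially fast, then a smooth steady state with some exponential moment exists. Their proof also uses bounds on derivatives of $b$ and the strict monotonicity $(b*\mu)'>0$. They list uniqueness and stability as open problems, and observe exponential convergence numerically. I know of no later progress on these problems. The convergence results of [1, 4] concern finitely many players, and those of [17] concern a linear Gaussian model.

General McKean–Vlasov theory does not cover (1). The results without confinement in [2, 3, 8] need nondegenerate noise and an attraction that grows at infinity. Those of [9] need confinement and a small interaction, and [16] treats scalar rank-based drifts. In (1) there is no confinement, the force is bounded and not a gradient, and the noise is degenerate.

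### Notation

We equip $\mathbb R^2$ with the norm

$$
|u|^2=\gamma^{-1}\big(3\|b\|_\infty x^2+(x+\gamma y)^2\big)
$$

and its inner product $\langle\cdot,\cdot\rangle$. Under (M), $|u|^2=4x^2/\gamma+2xy+\gamma y^2$, so

$$
\phi_\beta(u)=\exp\big(\beta\sqrt{1+|u|^2}\big),\qquad \|g\|_\beta=\int\phi_\beta\,d|g|
$$

are exactly the weight and the norm of [6]. We write $\|g\|=\|g\|_0$ for total variation and $\mathcal W_1$ for the Wasserstein distance. The transport distance with cost $|u-v|\wedge1$ is denoted by $d$; it metrises weak convergence. The translate of $g$ by $a$ is $\tau_ag$. *Centred* means having mean zero.

### New results

**Theorem 1 (steady states).** Assume (H).

(a) There is a centred steady state with an exponential moment.

(b) Under (M), the steady states are exactly the translates of one centred measure $f_*$. No moment assumption is needed. The measure $f_*$ is even and has a density, which is smooth if $b$ is smooth with bounded derivatives.

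(c) For any $\gamma,\sigma$ there is an odd $b$ with $b-\tanh\in C_c^\infty$ for which (1) has two distinct centred steady states.

So (M) cannot be dropped from (b). In the next three theorems we assume (H) and (M).

**Theorem 2 (arbitrary initial data).** There are $c,C>0$, depending only on $b,\gamma,\sigma$, such that the following hold for every solution and all $t\ge0$. Put $T(r)=f_0(|u|>r)$.

(a) We have
$$
\inf_a d(f_t,\tau_af_*)\le C\big(T(ct)+e^{-ct}\big),\qquad
\inf_a\|f_t-\tau_af_*\|\le C\big(T(ct)+e^{-ct}\big)^{1/36}.
$$

(b) If $T(t)\le\frac12$, then $\inf_a d(f_t,\tau_af_*)\ge T(Ct)-Ce^{-ct}$.

(c) If $f_0$ has a finite first moment and mean $\mathbf m$, then $\|f_t-\tau_{\mathbf m}f_*\|\to0$.

(d) The steady state is orbitally stable: $\inf_a d(f_t,\tau_af_*)\le C\,d(f_0,f_*)^c$.

In particular, convergence modulo translations is exponential if and only if $f_0$ has an exponential moment. If $T(r)\asymp r^{-p}$, the rate in $d$ is exactly $t^{-p}$.

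**Theorem 3 (weighted norms).** Let $\beta_c=\gamma^{3/2}/(2\sigma^2)$. For $0<\beta<\beta_c$ there are $C,\lambda>0$, depending only on $b,\gamma,\sigma,\beta$, such that every solution with $\|f_0\|_\beta<\infty$ and mean $\mathbf m$ satisfies

$$
\|f_t-\tau_{\mathbf m}f_*\|_\beta\le C\|f_0\|_\beta^{C}\,e^{-\lambda t}\qquad(t\ge0).
$$

For each $\beta>\beta_c$ there is a solution with $\|f_0\|_\beta<\infty$ and $\sup_t\|f_t\|_\beta=\infty$.

**Theorem 4 (tails).** Let $\mu$ and $\nu$ be the strength and rating marginals of $f_*$. Then $-\log\mu([r,\infty))\sim2\gamma r/\sigma^2$, whereas $\nu$ has exponential moments of every order. The norm $\|f_*\|_\beta$ is finite for $\beta<2\beta_c$ and infinite for $\beta>2\beta_c$. If moreover $1-b(z)\sim b_0e^{-\alpha z}$ with $b_0,\alpha>0$, then

$$
-\log\nu([r,\infty))\sim\frac{\gamma^2}{2\sigma^2\alpha b_0Z}\,e^{\alpha r}\quad(r\to\infty),
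\qquad Z=\int e^{\alpha y}\,\nu(dy).
$$

For $b(z)=\tanh(cz)$ one has $\alpha=2c$ and $b_0=2$.

I do not optimise $\lambda$ or the exponent $1/36$, and I do not treat the endpoint $\beta=\beta_c$.

### Method and credits

The proofs use no result of [6]. Section 3 constructs a nonlinear Lyapunov functional whose sublevel sets are convex and absorbing. Section 4 proves a weighted coupling estimate that needs no smallness condition. Both steps tolerate small perturbations of the drift, which lets us treat arbitrary data by conditioning. Section 5 upgrades the convergence to total variation.

Synchronous coupling with a conserved mean is standard for granular media equations [3], and the monotonicity of $b$ is exploited in [1, 4, 15]. Multiplying a transport cost by a Lyapunov function is an idea from [13, 9]. The smoothing argument adapts the one-step approximation method of [11, 5].

## 2. Preliminaries

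Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $b,\gamma,\sigma$ and may change from line to line. Let $\mathbf e=(1,0)$, and let $W$ be a real Brownian motion for a filtration $(\mathcal F_t)$.

Since $F$ is bounded and Lipschitz, the equation

$$
dU_t=F*f_t(U_t)\,dt+\sigma\mathbf e\,dW_t,\qquad f_t=\operatorname{Law}(U_t), \tag{2}
$$

has a unique solution for every initial law, by the usual fixed point argument [18, Chapter I]. Its laws solve (1). Conversely, a probability solution of a linear Fokker–Planck equation with bounded coefficients is the flow of marginals of a solution of the associated martingale problem [10, Theorem 2.6]. Hence every solution of (1) arises from (2).

Write $U=(X,Y)$, let $\mu_t,\nu_t$ be the marginals of $f_t$, and put $A_t=b*\mu_t$ and $B_t=b*\nu_t$. Then

$$
dX_t=-\gamma A_t(X_t)\,dt+\sigma\,dW_t,\qquad \dot Y_t=A_t(X_t)-B_t(Y_t).
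$$

Drive two solutions $U,\tilde U$ by the same noise and apply Gronwall's lemma to $E(|U_t-\tilde U_t|\wedge1)$. This gives

$$
d(f_t,\tilde f_t)\le e^{Ct}d(f_0,\tilde f_0). \tag{3}
$$

All our processes have bounded drift, so

$$
|U_t-U_0|\le Ct+C|W_t|. \tag{4}
$$

When $U_0$ has the relevant moment, (4) justifies taking expectations in Itô's formula below.

We also use a standard consequence of localisation and Fatou's lemma. If $\Phi\ge0$ is $C^2$ and the Itô drift of $\Phi(U_t)$ is at most $-c\Phi(U_t)+C$, then

$$
E[\Phi(U_t)\mid\mathcal F_s]\le e^{-c(t-s)}\Phi(U_s)+C/c. \tag{5}
$$

If $U$ is stationary, it follows that $E\Phi(U_0)\le C/c$. Indeed, $E[\Phi(U_0)\wedge n]\le E[(e^{-ct}\Phi(U_0)+C/c)\wedge n]$, and we let $t\to\infty$ and then $n\to\infty$.

Since $zb(z)\ge\frac23|z|-C$, there is $c_0>0$ such that

$$
\langle u,F(u)\rangle=-3\|b\|_\infty xb(x)-xb(y)-\gamma yb(y)\le-2c_0|u|+C. \tag{6}
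$$

Let $g$ be centred. Write $u=(u-v)+v$, integrate against $g(dv)$, and use $\int|u-v|\,g(dv)\ge|u|$. We obtain

$$
\langle u,F*g(u)\rangle\le-2c_0|u|+C+\|F\|_\infty\int|v|\,g(dv). \tag{7}
$$

Under (M) we have $\|b\|_\infty=1$, $|\mathbf e|=2/\sqrt\gamma$ and $\sqrt\gamma\,|u|\le2|x|+\gamma|y|$. Also $zb(z)\ge(1-\delta)|z|-C_\delta$ for every $\delta>0$. So under (M), the constant $2c_0$ in (6) and (7) can be replaced by any number below $\sqrt\gamma$.

**Lemma 5.** Let $\kappa>0$ and $0<\beta<2\kappa/(\sigma^2|\mathbf e|^2)$. If $\langle u,v\rangle\le-\kappa|u|+K$ with $K\ge0$, then

$$
v\cdot\nabla\phi_\beta(u)+\tfrac{\sigma^2}2\partial_x^2\phi_\beta(u)\le-c\,\phi_\beta(u)+e^{C(1+K)}.
$$

Here $c,C$ may depend on $\kappa,\beta$, but not on $K,u,v$.

*Proof.* Let $N=\sqrt{1+|u|^2}$. Then $v\cdot\nabla N=\langle u,v\rangle/N$, $|\partial_xN|\le|\mathbf e|$ and $\partial_x^2N\le|\mathbf e|^2/N$. So the left side is at most

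$$
\beta\phi_\beta\Big(-\kappa+\tfrac12\beta\sigma^2|\mathbf e|^2+\frac{K+C}{N}\Big).
$$

The bracket is at most $-c$ unless $N\le C(1+K)$. In that case $\phi_\beta\le e^{C(1+K)}$ and the bracket is at most $K+C$. ∎

## 3. An absorbing set and existence

This section uses only (H). An *$\varepsilon$-solution* is a process satisfying

$$
dU_t=\big(F*g_t(U_t)+\zeta_t\big)dt+\sigma\mathbf e\,dW_t,\qquad g_t=\operatorname{Law}(U_t),\qquad EU_0=0,
$$

where $\zeta$ is progressively measurable, $E\zeta_t=0$ and $|\zeta_t|\le\varepsilon$. We always assume $\varepsilon\le c_0/2$. Since $F$ is odd, $EU_t=0$ for all $t$.

Fix $\beta_1>0$ with $\beta_1<2c_0/(\sigma^2|\mathbf e|^2)$ and $\beta_1|\mathbf e|<2\gamma/\sigma^2$, and put $V=\phi_{\beta_1}$. For an $\varepsilon$-solution with $EV(U_0)<\infty$, let

$$
m=E|U_t|,\qquad q=E|U_t|^2,\qquad p=EV(U_t).
$$

By (7) and Lemma 5 with $\kappa=c_0$, there is a constant $C_1$ such that

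$$
\dot p\le-cp+e^{C_1(1+m)}. \tag{8}
$$

Primes will denote independent copies. By the oddness of $F$, by (6), and since $E|U-U'|\ge m$,

$$
\dot q=E\langle U-U',F(U-U')\rangle+2E\langle U,\zeta\rangle+\sigma^2|\mathbf e|^2\le-c_0m+C. \tag{9}
$$

Neither inequality is closed, but they can be combined. Define

$$
\Lambda(g)=\max\Big\{\log\int V\,dg,\ \ 2C_1\Big(\int|u|^2dg\Big)^{1/2}\Big\}.
$$

**Proposition 6.** There are $c_1>0$ and $\ell_*\ge\beta_1$ such that every $\varepsilon$-solution with $\Lambda(g_0)<\infty$ satisfies

$$
\Lambda(g_t)\le\max\{\ell_*,\ \Lambda(g_0)-c_1t\}.
$$

*Proof.* The function $\Lambda=\Lambda(g_t)\ge\beta_1$ is locally absolutely continuous. At almost every time its derivative equals that of a term attaining the maximum. It suffices to show that this derivative is at most $-c$ when $\Lambda$ is large.

Suppose $\Lambda=\log p$. Then $C_1m\le C_1\sqrt q\le\Lambda/2$, so (8) gives $\dot\Lambda\le-c+e^{C_1-\Lambda/2}$.

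Suppose $\Lambda=2C_1\sqrt q$. For $|u|>2\Lambda/\beta_1$ we have $|u|^2\le Ce^{\beta_1|u|/2}\le Ce^{-\Lambda}V(u)$. Since $p\le e^\Lambda$,

$$
\frac{\Lambda^2}{4C_1^2}=q\le\frac{2\Lambda}{\beta_1}m+C.
$$

Thus $m\ge c\Lambda$ for large $\Lambda$, and (9) gives $\dot\Lambda=2C_1^2\dot q/\Lambda\le-c+C/\Lambda$. ∎

**Proof of Theorem 1(a).** We use a standard fixed point argument for semiflows, as in [12]. For $\ell\ge\ell_*$, let $\mathcal K_\ell$ be the set of centred probability measures with $\Lambda\le\ell$. It contains $\delta_0$ and is convex and weakly compact. By Proposition 6 and (3), the solution map $S_t$ sends it continuously into itself.

By the Schauder–Tychonoff theorem, $S_{2^{-n}}$ has a nonempty compact set of fixed points in $\mathcal K_\ell$. These sets decrease with $n$. A point of their intersection is fixed at all dyadic times, hence at all times. ∎

## 4. The coupling estimate

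Assume (H) and (M) in Sections 4–7. Fix a steady state $f_*\in\mathcal K_{\ell_*}$, with marginals $\mu,\nu$. Put $A=b*\mu$ and $B=b*\nu$, and let $\bar U=(\bar X,\bar Y)$ be the stationary solution of (2) with law $f_*$.

Choose $z_0\in\mathbb R$ and $h>0$ such that $b'\ge c$ on $[z_0-3h,z_0+3h]$. Put $I_j=[jh,(j+1)h)$ for $j\in\mathbb Z$.

**Lemma 7.** The measure $\mu$ has density proportional to

$$
\exp\Big(-\frac{2\gamma}{\sigma^2}\int_0^xA\Big). \tag{10}
$$

Both $\mu$ and $\nu$ have full support. Moreover $A'>0$, $|A|<1$ and $|B|<1$.

*Proof.* Integrating (1) in $y$ shows that the distribution $\frac{\sigma^2}2\mu'+\gamma A\mu$ is constant. Testing it against $n^{-1}\chi(x/n)$, with $\chi\in C_c^\infty$ and $n\to\infty$, shows that the constant is zero. This gives (10), and hence $A'=b'*\mu>0$ and $|A|<1$. Note also that $A(\pm\infty)=B(\pm\infty)=\pm1$.

Let $y_0\in\operatorname{supp}\nu$. Since $|b|\le1$ and $b(0)=0$, we have $|B(y_0)|<1$. Choose $\delta\in(0,\frac12)$ with $|B|\le1-2\delta$ on $[y_0-\delta,y_0+\delta]$, and let $0<s<\delta/3$. By Girsanov's theorem, applied conditionally on $\bar U_0$, the event

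$$
|\bar Y_0-y_0|<s,\qquad A(\bar X_t)\ge1-\delta\ \text{ for all }t\in[s,3]
$$

has positive probability. On this event $|\bar Y_s-y_0|\le3s$, and $\bar Y$ then increases at speed at least $\delta$ until it reaches $y_0+\delta$.

By stationarity and continuity, almost every path of $\bar Y$ stays in $\operatorname{supp}\nu$. So $[y_0+3s,y_0+\delta]\subset\operatorname{supp}\nu$. Let $s\to0$ and argue in the same way to the left of $y_0$. The support is then open as well as closed, so it is $\mathbb R$. ∎

The next lemma replaces strong monotonicity, which no bounded $b$ can have.

**Lemma 8.** Let $\bar\xi$ have law $\mu$ or $\nu$, and let $\Delta=\xi-\bar\xi\in L^2$ have mean zero. Let $w\ge1$ be a random variable with $Ew\le M$ and $|\xi|+|\bar\xi|\le Mw$. Put

$$
D=E\big[\big(b(\xi-\xi')-b(\bar\xi-\bar\xi')\big)(\Delta-\Delta')\big]\ge0.
$$

Then for every $\delta>0$,

$$
E\Delta^2\le\delta\,E[w\Delta^2]+C_{\delta,M}\,D.
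$$

*Proof.* Let $\psi(s)=|s|\wedge1$. By (M), $(b(z+s)-b(z))s$ is always nonnegative. It is at least $c\psi(s)^2$ when $|z-z_0|\le2h$. Therefore

$$
E\big[\psi(\Delta-\Delta')^2;\ |\bar\xi-\bar\xi'-z_0|\le2h\big]\le CD. \tag{11}
$$

Every nondegenerate interval has positive mass by Lemma 7. For two such intervals define

$$
\varrho(I,J)=E\big[\psi(\Delta-\Delta')^2\mid\bar\xi\in I,\ \bar\xi'\in J\big]^{1/2}.
$$

This is symmetric. It satisfies the triangle inequality, by the subadditivity of $\psi$ and Minkowski's inequality for three independent conditioned copies.

By (11), both $\varrho(I_j,I_j-z_0)$ and $\varrho(I_{j+1},I_j-z_0)$ are at most $C_j\sqrt D$. Chaining gives $\varrho(I_i,I_j)^2\le C_{ij}D$ for all $i,j$, including $i=j$. These constants depend only on $b$ and the law of $\bar\xi$.

On the event $\{w\le n,\ w'\le n\}$, the variables $\bar\xi,\bar\xi'$ lie in a fixed finite family of cells $I_j$, and $|\Delta-\Delta'|\le2Mn$. So this event contributes at most $C_{n,M}D$ to $E(\Delta-\Delta')^2$. Its complement contributes at most

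$$
4E[\Delta^2;\,w>n]+4P(w>n)\,E\Delta^2\le\frac{4(1+M)}n\,E[w\Delta^2].
$$

Since $E(\Delta-\Delta')^2=2E\Delta^2$, it remains to take $n$ large. ∎

**Proposition 9.** Every $\varepsilon$-solution with $\Lambda(g_0)\le\ell_*$ satisfies

$$
\mathcal W_1(g_t,f_*)\le C(e^{-ct}+\varepsilon).
$$

*Proof.* Drive $U=(X,Y)$ and $\bar U$ by the same Brownian motion. Put

$$
w=\phi_{\beta_1/2}(U)+\phi_{\beta_1/2}(\bar U),\qquad\Delta_1=X-\bar X,\qquad\Delta_2=Y-\bar Y.
$$

We have $w(1+\Delta_i^2)\le C(V(U)+V(\bar U))$. So Proposition 6 gives $Ew\le C$ and $E[w\Delta_i^2]\le C$ at all times. By (7) and Lemma 5, the Itô drift of $w$ is at most $-cw+C$.

Let $E'$ denote expectation over the independent copy, and set

$$
\Gamma_1=E'[b(X-X')-b(\bar X-\bar X')],\qquad\Gamma_2=E'[b(Y-Y')-b(\bar Y-\bar Y')].
$$

The $\Delta_i$ have mean zero and are absolutely continuous in time. They satisfy

$$
\dot\Delta_i=-\gamma_i\Gamma_i+r_i,\qquad(\gamma_1,r_1)=(\gamma,\zeta_1),\qquad(\gamma_2,r_2)=(1,\Gamma_1+\zeta_2),
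$$

where $\zeta_1,\zeta_2$ are the components of $\zeta$. Let $D_i$ be the quantity $D$ of Lemma 8 for the $i$th coordinate. Since $b$ is odd, $2E[\Delta_i\Gamma_i]=D_i$. Hence

$$
\frac d{dt}E\Delta_i^2=-\gamma_iD_i+2E[\Delta_ir_i]. \tag{12}
$$

By the mean value theorem, $\Gamma_i=E'[k_i(\Delta_i-\Delta_i')]$ with $0\le k_i\le\|b'\|_\infty$. This gives the pointwise bound

$$
-2\Delta_i\Gamma_i=2E'\big[k_i(\Delta_i\Delta_i'-\Delta_i^2)\big]\le\tfrac12\|b'\|_\infty E\Delta_i^2.
$$

The right side is deterministic, so multiplying by $w$ and taking expectations costs only the factor $Ew\le C$. This is why no smallness condition is needed. Itô's formula, followed by Lemma 8 with a small $\delta$, gives

$$
\begin{aligned}
\frac d{dt}E[w\Delta_i^2]&\le-cE[w\Delta_i^2]+CE\Delta_i^2+2E[w\Delta_ir_i]\\
&\le-\tfrac c2E[w\Delta_i^2]+C_2D_i+2E[w\Delta_ir_i].
\end{aligned} \tag{13}
$$

Put $\mathcal E_i=E[(w+C_2/\gamma_i)\Delta_i^2]$, which is comparable to $E[w\Delta_i^2]$. Adding $C_2/\gamma_i$ times (12) to (13) cancels $D_i$. Young's inequality then gives

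$$
\dot{\mathcal E}_i\le-c\,\mathcal E_i+CE[wr_i^2].
$$

Since $|\Gamma_1|\le C(|\Delta_1|+E|\Delta_1|)$, we have $E[w\Gamma_1^2]\le C\mathcal E_1$. Thus

$$
\dot{\mathcal E}_1\le-c\,\mathcal E_1+C\varepsilon^2,\qquad
\dot{\mathcal E}_2\le-c\,\mathcal E_2+C\mathcal E_1+C\varepsilon^2.
$$

It follows that $E|U_t-\bar U_t|^2\le C(\mathcal E_1+\mathcal E_2)\le C(e^{-ct}+\varepsilon^2)$. ∎

## 5. From Wasserstein distance to total variation

For an event $G$, write $P_G$ and $E_G$ for probability and expectation conditional on $G$.

**Lemma 10.** Let $U$ solve (2), let $G\in\mathcal F_0$ have $P(G)\ge\frac12$, and let $t\ge2$. Suppose that $\inf_aE_G|U_s-a|\le M$ for all $s\in[t-1,t]$. Then the law $g$ of $U_t$ under $P_G$ has a density, and for every $a$,

$$
\|g-\tau_af_*\|\le C_M\,\mathcal W_1(g,\tau_af_*)^{1/36}.
$$

*Proof.* Constants may depend on $M$. Let $0<\delta\le1$, $s=t-\delta$ and $J=A_s'(X_s)\in[0,\|b'\|_\infty]$.

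*Step 1: $J$ is rarely small.* On $[s-1,s]$, consider the processes $X_r$ and $X_r+(r-s+1)z_0$. They have the same initial law, and they solve equations with the same noise coefficient and bounded drifts. By Girsanov's theorem, the law of the first has a density with respect to the law of the second, with $L^2$ norm at most $C$. Cauchy–Schwarz gives

$$
\mu_s(I_j)\le C\mu_s(I_j-z_0)^{1/2}.
$$

If $X_s\in I_j$, then $J\ge c\,\mu_s(I_j-z_0)$. So $J\le\vartheta$ forces $X_s$ to lie in a cell of $\mu_s$-mass at most $C\vartheta^{1/2}$.

For $n\ge1$, Markov's inequality shows that $X_s$ lies in a fixed family of at most $Cn$ cells, except with $P_G$-probability at most $C/n$. Since $P_G\le2P$, we get $P_G(J\le\vartheta)\le C(n\vartheta^{1/2}+1/n)$. For $\vartheta\le1$, the choice $n=\vartheta^{-1/4}$ gives $P_G(J\le\vartheta)\le C\vartheta^{1/4}$. Taking $\vartheta=\delta^{1/5}$, we obtain

$$
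E_G\min(1,\delta^{1/4}/J)\le C\delta^{1/20}. \tag{14}
$$

*Step 2: a Gaussian approximation.* Under $P_G$, let $\tilde g$ be the law of

$$
\tilde X=X_s+\sigma(W_t-W_s),\qquad
\tilde Y=Y_s+\delta\big(A_s(X_s)-B_s(Y_s)\big)+\sigma J\int_s^t(W_r-W_s)\,dr.
$$

By Itô's formula and (H), $A_r(x)=Eb(x-X_r)$ and $B_r(y)=Eb(y-Y_r)$ are Lipschitz in $r$, uniformly in $x$ and $y$. Their first two spatial derivatives are bounded. Taylor's formula therefore gives, for $r\in[s,t]$,

$$
|A_r(X_r)-A_s(X_s)-\sigma J(W_r-W_s)|+|B_r(Y_r)-B_s(Y_s)|\le C\big(\delta+|W_r-W_s|^2\big).
$$

Consequently

$$
E_G|X_t-\tilde X|\le C\delta,\qquad E_G|Y_t-\tilde Y|\le C\delta^2. \tag{15}
$$

*Step 3: mollification.* Let $\chi_\delta$ be the uniform law on $[0,\delta^{3/4}]\times[0,\delta^{7/4}]$. It satisfies

$$
\|\tau_v\chi_\delta-\chi_\delta\|\le2\big(|v_1|\delta^{-3/4}+|v_2|\delta^{-7/4}\big). \tag{16}
$$

Let $\chi$ be either $\chi_\delta$ or $\chi_{\delta/2}$. By (15) and (16), $\|(g-\tilde g)*\chi\|\le C\delta^{1/4}$.

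Given $\mathcal F_s$, the pair $(\tilde X,\tilde Y)$ is a translate of $(\sigma\delta^{1/2}Z_1,\ \sigma J\delta^{3/2}Z_2)$. Here $(Z_1,Z_2)$ has the nondegenerate Gaussian law of $(W_1,\int_0^1W_r\,dr)$. Translating this conditional law by a vector in the support of $\chi$ changes it by at most $C\min(1,\delta^{1/4}/J)$ in total variation. So (14) gives $\|\tilde g*\chi-\tilde g\|\le C\delta^{1/20}$.

Together these bounds yield $\|g*\chi_\delta-g*\chi_{\delta/2}\|\le C\delta^{1/20}$. Sum this over the scales $2^{-k}\delta$. Since $g*\chi_{2^{-k}\delta}\to g$ weakly, $g$ has a density and

$$
\|g-g*\chi_\delta\|\le C\delta^{1/20}.
$$

The same bound holds for $f_*$, by taking $U=\bar U$ and $G$ the whole space. It then holds for the translates of $f_*$. Using (16) once more,

$$
\|g-\tau_af_*\|\le C\delta^{1/20}+C\delta^{-7/4}\,\mathcal W_1(g,\tau_af_*).
$$

If $0<\mathcal W_1\le1$, take $\delta=\mathcal W_1^{5/9}$. The other cases are trivial. ∎

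In particular, $f_*$ has a density.

## 6. Convergence and uniqueness

**Proof of Theorem 2(a).** We regard the players who start far away as a small perturbation of the rest.

Fix $t$. Let $G=\{|U_0|\le c_2t\}$ and $\eta=P(G^c)=T(c_2t)$, where $c_2$ is chosen below. We may assume that $t\ge t_0$ and $\eta\le\eta_0$, for a large constant $t_0$ and a small constant $\eta_0$. Otherwise the bounds are trivial.

Under $P_G$, the process $W$ is still a Brownian motion. Let $g_s$ and $a_s$ be the law and the mean of $U_s$ under $P_G$. Since $\|f_s-g_s\|\le2\eta$, the drift of $U_s$ equals $F*g_s(U_s)+r_s$ with $|r_s|\le2\eta\|F\|_\infty$. By oddness, $\dot a_s=E_Gr_s$. So under $P_G$ the process $U_s-a_s$ is an $\varepsilon$-solution, with $\varepsilon=4\eta\|F\|_\infty$.

Its initial law is supported in $\{|u|\le2c_2t\}$. That law therefore has $\Lambda\le C_3(1+c_2t)$, with $C_3$ independent of $c_2$. Take $c_2=c_1/(4C_3)$. If $t_0$ is large, Proposition 6 gives $\Lambda(\tau_{-a_s}g_s)\le\ell_*$ for all $s\ge t/2$. Proposition 9, started at time $t/2$, gives

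$$
\mathcal W_1(g_t,\tau_{a_t}f_*)\le C(\eta+e^{-ct}). \tag{17}
$$

The bound on $\Lambda$ also verifies the hypothesis of Lemma 10, with $M\le C$. Since $\|f_t-g_t\|\le2\eta$, both claims follow.

**Proof of Theorem 2(c).** In the same setting, $|a_t-a_0|\le Ct\eta$ and $|a_0-E[U_0;G]|=\eta|a_0|\le c_2t\eta$. Hence $|a_t-\mathbf m|\le CE[|U_0|;G^c]$. By (17) and Lemma 10,

$$
\|f_t-\tau_{\mathbf m}f_*\|\le C\Big(\int_{|u|>c_2t}(1+|u|)\,df_0+e^{-ct}\Big)^{1/36}. \tag{18}
$$

This bound is again trivial if $t<t_0$ or $\eta>\eta_0$. Its right side tends to zero.

**Proof of Theorem 2(b).** We may assume $t\ge1$. By (4), there is a constant $L$ with $P(|U_t-U_0|>Lt)\le Ce^{-ct}$. Since $T(t)\le\frac12$, each of the sets

$$
\{|u|\le(L+1)t\}\quad\text{and}\quad\{|u|>(L+5)t\}
$$

has $f_t$-mass at least $T((2L+5)t)-Ce^{-ct}$. Any ball of radius $t+1$ misses one of them. So for every $a$,

$$
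d(f_t,\tau_af_*)\ge f_t(|u-a|>t+1)-f_*(|u|>t)\ge T((2L+5)t)-Ce^{-ct}.
$$

**Proof of Theorem 2(d).** Put $d_0=d(f_0,f_*)$. Then $T(r)\le d_0+f_*(|u|>r-1)$. By (3) and part (a),

$$
\inf_ad(f_t,\tau_af_*)\le\min\{e^{Ct}d_0,\ C(d_0+e^{-ct})\}.
$$

The right side is at most $Cd_0^{c'}$ for some constant $c'>0$, uniformly in $t$. ∎

**Proof of Theorem 1(b).** Translates of $f_*$ are steady states. Conversely, if $f$ is any steady state, Theorem 2(a) gives $\inf_ad(f,\tau_af_*)=0$. A minimising sequence of shifts is bounded, by tightness. So $f$ is a translate of $f_*$.

The reflection $u\mapsto-u$ preserves (1), so $f_*$ is even. It has a density by Lemma 10.

If $b$ is smooth with bounded derivatives, the stationary equation has smooth coefficients. The field $\partial_x$ and its bracket with the drift, namely $A'(x)(-\gamma\partial_x+\partial_y)$, span $\mathbb R^2$ everywhere by Lemma 7. Hörmander's theorem [14] gives $f_*\in C^\infty$. ∎

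**Proof of Theorem 3.** *The case $\beta<\beta_c$.* Constants may now depend on $\beta$. Translation by $\pm\mathbf m$ changes $\|\cdot\|_\beta$ by a factor of at most $e^{\beta|\mathbf m|}$, and $e^{\beta|\mathbf m|}\le\|f_0\|_\beta$ by Jensen's inequality. So we may assume $\mathbf m=0$. Put $M=\|f_0\|_\beta\ge1$. By (18),

$$
\|f_t-f_*\|\le CMe^{-c_3t}. \tag{19}
$$

Choose $p>1$ and $\kappa<\sqrt\gamma$ with $p\beta<\kappa\gamma/(2\sigma^2)$. Apply (7) to $f_*$, with a constant in $(\kappa,\sqrt\gamma)$ in place of $2c_0$. Together with (19), this shows that

$$
\langle u,F*f_t(u)\rangle\le-\kappa|u|+C\qquad\text{for }t\ge t_1:=C(1+\log M).
$$

The same inequality holds for $f_*$. Lemma 5 applies to both $\beta$ and $p\beta$. Hence $\|f_*\|_{p\beta}<\infty$, and by (5) the process $\Phi_s=\phi_\beta(U_{t_1+s})$ satisfies

$$
E[\Phi_s^j\mid\mathcal F_{t_1}]\le e^{-c_4s}\Phi_0^j+C,\qquad j\in\{1,p\}.
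$$

By (4), $\|f_t\|_\beta\le CM^C$ for $t\le t_1$. This proves the claim for such $t$, and gives $E\Phi_0\le CM^C$.

Now let $t=t_1+s$ and $H=\{\Phi_0^p\le e^{c_4s}\}$. The conditional bounds and Markov's inequality give

$$
E[\Phi_s^p;H]\le C,\qquad E[\Phi_s;H^c]\le CM^Ce^{-c_4s/p}.
$$

Splitting $\mathbb R^2$ according to whether $\phi_\beta\le n$, we obtain

$$
\|f_t-f_*\|_\beta\le n\|f_t-f_*\|+Cn^{1-p}+CM^Ce^{-c_4(t-t_1)/p}.
$$

Take $n=e^{c_3t/2}$ and use (19). This proves the first assertion.

*The case $\beta>\beta_c$.* Let $u_n=(n^2,-3n)$, and let $f_0$ give $u_n$ a mass proportional to $n^{-2}/\phi_\beta(u_n)$ for $n\ge1$. Then $\|f_0\|_\beta<\infty$. By Theorem 2(c), the family $(f_t)_{t\ge0}$ is tight.

On $\{U_0=u_n\}$ we have $Y_s\le-n$ for $s\le n$, since $|\dot Y|\le2$. By tightness, $B_s(Y_s)=-1+o(1)$ uniformly on this event and time interval, as $n\to\infty$. Therefore

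$$
\langle\mathbf e,F*f_s(U_s)\rangle=-3A_s(X_s)-B_s(Y_s)\ge-2-o(1).
$$

The unit vectors $v_n=u_n/|u_n|$ converge to $\mathbf e/|\mathbf e|$, and $|\mathbf e|=2/\sqrt\gamma$. So on the same event,

$$
|U_n|\ge\langle v_n,U_n\rangle\ge|u_n|-(\sqrt\gamma+o(1))n+\sigma\langle v_n,\mathbf e\rangle W_n.
$$

Taking exponential moments gives

$$
\|f_n\|_\beta\ge c\,n^{-2}\exp\Big(n\Big[\frac{2\sigma^2\beta^2}{\gamma}-\beta\sqrt\gamma-o(1)\Big]\Big).
$$

This tends to infinity because $\beta>\beta_c$. ∎

## 7. Tails: proof of Theorem 4

The assertion about $\mu$ follows from (10), since $A(\infty)=1$. For the ratings, put

$$
\theta=\frac{\gamma^2}{2\sigma^2},\qquad\Theta(y)=\int_0^y\frac{dz}{1-B(z)}.
$$

For $y>0$, $\Theta(y)$ is the time an infinitely strong player needs to raise their rating from $0$ to $y$. It is finite by Lemma 7, and $\Theta(y)/y\to\infty$ as $y\to\infty$.

*Upper bound.* Fix $0<s<\theta$ and let $\Phi(x,y)=\cosh(\gamma x/\sigma^2)\,e^{s\Theta(y)}$. The generator $\mathcal L$ of $\bar U$ satisfies

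$$
\frac{\mathcal L\Phi}{\Phi}=\theta-2\theta A(x)\tanh\frac{\gamma x}{\sigma^2}+s-s\,\frac{1-A(x)}{1-B(y)}.
$$

The last term is negative. So if $x_0$ is large, the right side is at most $-(\theta-s)/2$ for $|x|\ge x_0$.

For $|x|\le x_0$, the quantity $1-A(x)$ is bounded away from zero. The same bound therefore holds there for $y\ge y_0$, if $y_0$ is large. On the remaining set $\{|x|\le x_0,\ y\le y_0\}$, both $\Phi$ and $\mathcal L\Phi/\Phi$ are bounded above.

Thus $\mathcal L\Phi\le-c_s\Phi+C_s$, and $\int\Phi\,df_*<\infty$ by the remark after (5). It follows that

$$
\nu([r,\infty))\le C_se^{-s\Theta(r)}\qquad(0<s<\theta). \tag{20}
$$

Since $\nu$ is even, it has exponential moments of every order. We also have $\big||u|-2|x|/\sqrt\gamma\big|\le\sqrt\gamma|y|$. Hölder's inequality and (10) then show that $\|f_*\|_\beta$ is finite if $2\beta/\sqrt\gamma<2\gamma/\sigma^2$, and infinite under the reverse strict inequality. This gives the threshold $2\beta_c$.

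Now suppose $1-b(z)\sim b_0e^{-\alpha z}$. Then $e^{\alpha z}(1-b(z))$ is bounded on $\mathbb R$, and dominated convergence gives

$$
1-B(r)\sim b_0Ze^{-\alpha r},\qquad\Theta(r)\sim\frac{e^{\alpha r}}{\alpha b_0Z}. \tag{21}
$$

*Lower bound.* Fix $\varepsilon\in(0,1)$. For $x>0$,

$$
1-A(x)\le1-b(x/2)+2\mu((x/2,\infty))\le Ce^{-cx}.
$$

By (21), there is $K$ such that for all large $r$,

$$
1-A(x)\le\varepsilon(1-B(y))\qquad\text{whenever }x\ge Kr\text{ and }y\le r. \tag{22}
$$

Fix $n$ with $P(|\bar X_0|\le n,\ |\bar Y_0|\le n)\ge\frac12$, and put $t_r=(\Theta(r)-\Theta(-n-2))/(1-\varepsilon)$. Consider three independent events:

1. $|\bar X_0|\le n$ and $|\bar Y_0|\le n$;
2. $\sigma W_1\ge Kr+n+\gamma+1$;
3. $\sigma(W_{1+s}-W_1)-\gamma s\ge-1$ for all $s\in[0,t_r]$.

On their intersection $\bar Y_1\ge-n-2$. Since $A\le1$, we also have $\bar X\ge Kr$ throughout $[1,1+t_r]$. On that interval, (22) gives $\frac d{dt}\Theta(\bar Y_t)\ge1-\varepsilon$ whenever $\bar Y_t\le r$. So $\bar Y$ reaches $r$ and cannot cross it downwards. Hence $\bar Y_{1+t_r}\ge r$.

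The second event has probability at least $e^{-O(r^2)}$. The first passage time of $\sigma W_s-\gamma s$ to $-1$ has density

$$
(2\pi\sigma^2s^3)^{-1/2}\exp\Big(-\frac{(1-\gamma s)^2}{2\sigma^2s}\Big).
$$

Integrating it over $[t_r,t_r+1]$ shows that the third event has probability at least $c\,t_r^{-3/2}e^{-\theta t_r}$. Since $r^2=o(\Theta(r))$, stationarity gives

$$
-\log\nu([r,\infty))\le\Big(\frac{\theta}{1-\varepsilon}+o(1)\Big)\Theta(r).
$$

Let $\varepsilon\to0$ here and $s\to\theta$ in (20). We obtain $-\log\nu([r,\infty))\sim\theta\,\Theta(r)$, and (21) completes the proof. ∎

## 8. Non-uniqueness: proof of Theorem 1(c)

We choose $b$ so that the strengths can form either one cluster or two. Define

$$
Q(z)=\min(0,z^2-1),\qquad P_0(z)=Q(z)+\tfrac12Q(z-10)+\tfrac12Q(z+10).
$$

Let $x_1=0$, $x_2=5$ and $\Sigma_i=\{x:\big||x|-x_i\big|\le\frac14\}$. We claim that every even probability measure $\pi$ on $\Sigma_i$ satisfies

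$$
P_0*\pi\ge P_0*\pi(x_i)+\tfrac1{64}\qquad\text{outside }\Sigma_i. \tag{23}
$$

For $i=1$, let $\xi$ have law $\pi$. Then $P_0*\pi(x)=x^2+E\xi^2-1$ for $|x|\le\frac34$, and $P_0*\pi\ge-\frac34$ elsewhere. Since $E\xi^2\le\frac1{16}$, (23) follows.

For $i=2$, write $\pi$ as the law of $\pm(5+\xi)$, with $|\xi|\le\frac14$ and an independent fair sign. For $|x|\le\frac34$,

$$
P_0*\pi(5+x)=\tfrac34x^2-\tfrac12xE\xi+\tfrac34(E\xi^2-1).
$$

The first two terms sum to at least $\frac1{64}$ when $|x|\ge\frac14$, and the last is at most $-\frac{45}{64}$. At all other nonnegative points, $P_0*\pi\ge-\frac9{16}$. Since $P_0*\pi$ is even, (23) follows.

Choose an even $P_1\in C_c^\infty$ uniformly close to $P_0$, and a small $\varepsilon\in(0,\frac14)$. Let $\mathcal C_i$ be the set of even probability measures with $\pi(\Sigma_i)\ge1-\varepsilon$. These two sets are closed, convex and disjoint. If $\|P_1-P_0\|_\infty$ and $\varepsilon$ are small enough, then (23) holds for $P_1$ and all $\pi\in\mathcal C_i$, with $\frac1{128}$ in place of $\frac1{64}$.

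Put $b=\tanh+KP_1'$. Let $\mathcal T\pi$ be the probability measure with density proportional to

$$
\exp\Big(-\frac{2\gamma}{\sigma^2}\Big[\int_0^x\tanh*\,\pi+K\,P_1*\pi(x)\Big]\Big).
$$

Uniformly in $\pi\in\mathcal C_i$, the integral lies between $|x|/2-C$ and $|x|$. Also $P_1*\pi\le P_1*\pi(x_i)+\frac1{256}$ on a fixed neighbourhood of $x_i$. Hence $\mathcal T\pi(\Sigma_i^c)\le Ce^{-cK}$, with constants independent of $K$ and $\pi$.

Fix $K$ so large that $\mathcal T$ maps each $\mathcal C_i$ into itself. The image densities have a common integrable bound. So the image is tight, and $\mathcal T$ is weakly continuous by dominated convergence. The Schauder–Tychonoff theorem gives fixed points $\pi_i\in\mathcal C_i$.

Each $\pi_i$ satisfies $\frac{\sigma^2}2\pi_i'+\gamma(b*\pi_i)\pi_i=0$. It is therefore a stationary law for the autonomous equation of $X$. Its tails have exponential rate $2\gamma/\sigma^2>\beta_1|\mathbf e|$, where $\beta_1$ is the constant of Section 3 for this $b$. So $\pi_i\otimes\delta_0\in\mathcal K_\ell$ for large $\ell$.

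The measures in $\mathcal K_\ell$ with first marginal $\pi_i$ thus form a nonempty, compact, convex, invariant set. By the proof of Theorem 1(a), this set contains a steady state. The two steady states so obtained are centred and have different first marginals. ∎
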